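\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\qb}[2]{\binom{#1}{#2}_{q}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Span}{Span}

\title{Inhomogeneous $q$-Whittaker polynomials:\\ row-refined Cauchy identities and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We refine the Cauchy identity of Gunna, Wheeler and Zinn-Justin for the polynomials $\GG^{(\bu,\bv)}_\kappa$. When row $N+1$ of $\kappa$ is prescribed, the Cauchy sum equals, up to an explicit product, an ordinary $q$-Whittaker sum in which the first $N$ pairs of parameters have become variables. We then find a necessary and sufficient condition on arbitrary complex sequences $\bu,\bv$ for the skew Cauchy identity to hold, summed by first row, on the whole domain $|x_iy_j|<1$. For a large class of sequences we determine the exact domain of absolute convergence.
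\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{$q$-Whittaker polynomials}
A Cauchy identity expresses the duality of two bases of symmetric functions, and it normalises a measure on partitions. A basic example is given by the \textbf{$q$-Whittaker polynomials} $W_\kappa$, which are Macdonald's $P_\kappa$ at $t=0$ \cite{Mac}. Fix a complex $q$ with $|q|<1$, write $(a)_k=(a;q)_k$, and put $h_k=h_k(\kappa)=\kappa_k-\kappa_{k+1}$. For $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$ with all $|x_iy_j|<1$,
\begin{equation}\label{eq:classical}
\sum_\kappa b_\kappa W_\kappa(x)W_\kappa(y)=\Pi(x;y):=\prod_{i,j}\frac1{(x_iy_j)_\infty},
\qquad b_\kappa=\prod_{k\ge1}\frac1{(q)_{h_k}}.
\end{equation}

\subsection{Lattice models}
The higher spin six vertex model produces several deformations of \eqref{eq:classical} and of its Hall--Littlewood counterpart. These involve the \textbf{spin Hall--Littlewood functions} \cite{Bor,BP,GGW} and the \textbf{spin $q$-Whittaker polynomials} \cite{BW,BK,Kor}. Recent work treats orthogonality \cite{Muc}, ring structure \cite{GY} and Littlewood identities \cite{GK}.

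Gunna, Wheeler and Zinn-Justin \cite{GWZ} introduced a family $\GG_{\kappa/\mu}=\GG^{(\bu,\bv)}_{\kappa/\mu}$, depending on sequences $\bu=(u_1,u_2,\dots)$ and $\bv=(v_1,v_2,\dots)$, which contains both $W_\kappa$ and the Grothendieck polynomials with their duals. Throughout, a star means that $\bu$ and $\bv$ are interchanged. Their main theorem \cite[Theorem 4.13]{GWZ} is the identity
\begin{equation}\label{eq:cauchy}
\sum_\kappa\frac{c_\kappa}{c_\lambda}\,\GG^*_{\kappa/\lambda}(x)\,\GG_{\kappa/\mu}(y)
=\Pi(x;y)\sum_\rho\frac{c_\mu}{c_\rho}\,\GG^*_{\mu/\rho}(x)\,\GG_{\lambda/\rho}(y),
\qquad c_\kappa=\prod_{k\ge1}\frac{(u_kv_k)_{h_k}}{(q)_{h_k}}.
\end{equation}
(Our $c_\kappa$ is their $c_{\kappa'}$.) For numerical parameters we assume $(u_kv_k)_\infty\ne0$, so that the terms are defined. In \cite{GWZ} the identity is stated for variables in the unit disc. That hypothesis is not sufficient: the series can diverge, and it can converge to a different value (Example~\ref{ex:fail}).

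\subsection{Refined sums}
One learns more by prescribing a row of $\kappa$. For spin Hall--Littlewood functions this has been done for the number of parts, which corresponds to our $\kappa_1$. See the refined Cauchy identity of \cite{Pet}, and \cite{BuP,BMP,CD} for the insensitivity of this statistic to the spin parameters. Orr and Petrov \cite{OP} matched the height function of the higher spin model with the last row of a $q$-Whittaker measure. At $q=0$, with one sequence of parameters, finite Cauchy sums appear in \cite{LN,MS}, and Gavrilova and Petrov \cite{GP} realised Grothendieck random partitions as cross-sections of Schur processes.

\subsection{Main objectives}
We address two questions.
\begin{ques}
What does the Cauchy sum become when an arbitrary row of $\kappa$ is prescribed, or when its length is bounded?
\end{ques}
Write $u_{\le N}=(u_1,\dots,u_N)$, and similarly for $\bv$.
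\begin{thm*}[Theorem~\ref{thm:refined}]
For all $N,j\ge0$, as formal power series,
\[
\frac{\displaystyle\sum_{\kappa:\,\kappa_{N+1}=j}c_\kappa\,\GG^*_\kappa(x)\,\GG_\kappa(y)}{\Pi(x;y)}
=\frac{\displaystyle\sum_{\kappa:\,\kappa_{N+1}=j}b_\kappa\,W_\kappa(x,u_{\le N})\,W_\kappa(y,v_{\le N})}{\Pi(x,u_{\le N};y,v_{\le N})}.
\]
\end{thm*}
Thus the left side is symmetric in $(x,u_{\le N})$, symmetric in $(y,v_{\le N})$, and independent of the other parameters. Summing over $j$ gives \eqref{eq:cauchy} for $\lambda=\mu=\varnothing$. The case $j=0$ is a bounded Cauchy identity, and $N=0$ is the first-row phenomenon mentioned above. We also treat several rows at once.

\begin{ques}
For which parameters and variables is \eqref{eq:cauchy} true?
\end{ques}
The answer involves the rational functions
\begin{equation}\label{eq:B}
B_N(\zeta)=\prod_{k=1}^N\frac{\zeta+v_k}{1+u_k\zeta},\qquad
\phi_k(\zeta)=\frac{\zeta\,B_{k-1}(\zeta)}{1+u_k\zeta},
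\end{equation}
which we expand at $\zeta=0$.
\begin{thm*}[Theorem~\ref{thm:criterion}]
Let $\bu,\bv$ be arbitrary complex sequences. Identity \eqref{eq:cauchy}, summed by first row, holds for all $n,m,\lambda,\mu$ and all $|x_iy_j|<1$ if and only if every Taylor coefficient of $B_N^*(z)B_N(w)$ tends to $0$ as $N\to\infty$.
\end{thm*}
Absolute convergence is more restrictive. For constant sequences $u_k=u$, $v_k=v$ with $|uv|<1$, its exact domain is
\begin{equation}\label{eq:constant}
|x_1y_1|\prod_{i=2}^k\max(|x_i|,|u|)\max(|y_i|,|v|)<1\qquad(1\le k\le\max(n,m)),
\end{equation}
where the variables are ordered by decreasing modulus and padded with zeros. Theorem~\ref{thm:domain} gives the corresponding domain for \emph{tame} sequences. These include all bounded sequences with $\limsup|u_kv_k|<1$ or with $u_kv_k\in[0,1)$. We do not determine the domain of absolute convergence outside this class.

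\subsection{Turning parameters into variables}
Our proofs do not use the Yang--Baxter equation or \eqref{eq:cauchy}. We write $\GG_\kappa$ as a product of Jing's vertex operators \cite{Jing}, integrated against the $\phi_k$. This is an operator counterpart of the symmetrisation formulae of \cite{Bor,BP}. Adjoining $v_{\le N}$ to the variables and dividing by $\Pi(u_{\le N};y)$ then creates the first $N$ pairs of parameters without disturbing the rows below row $N$.

The $\phi_k$ form a Takenaka--Malmquist system, whose completeness is classically governed by the Blaschke condition \cite{Wal}. The pointwise decay of $B^*_NB_N$ appears in \cite{BP} as a sufficient condition for spin Hall--Littlewood Cauchy identities.

\subsection{Layout of the paper}
Section~\ref{sec:vertex} collects the properties of the vertex operators, and Section~\ref{sec:family} connects them to the lattice model. The refined identities are proved in Section~\ref{sec:cauchy} and the convergence theorems in Section~\ref{sec:conv}. Two growth estimates are deferred to Appendix~\ref{sec:app}.

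\section{Vertex operators}\label{sec:vertex}
In this section we fix notation and recall Jing's operators.

\subsection{Symmetric functions}
Let $\Lambda$ be the ring of symmetric functions over $\mathbb C$. We use plethystic notation, with
\[
E[Z]=\sum_{r\ge0}e_r[Z],\qquad \Pi[Z]=\exp\sum_{r\ge1}\frac{p_r[Z]}{r(1-q^r)},\qquad
U_N=\sum_{k\le N}u_k,\qquad V_N=\sum_{k\le N}v_k.
\]
The kernel in \eqref{eq:classical} is $\Pi[XY]$. Until Section~\ref{sec:conv}, the $u_k$ and $v_k$ are indeterminates \emph{of degree $2$}, and we work in the degree completion of $\Lambda[\bu,\bv]$. Spans are closed spans, with series in $\bu,\bv$ as scalars.

\subsection{Exchange relations}
Define operators $H_r$ of degree $r\in\mathbb Z$ by
\[
\mathcal H(\zeta)F=\sum_r\zeta^{-r}H_rF=E[Y/\zeta]\cdot F\big|_{p_k\mapsto p_k+(1-q^k)(-\zeta)^k}.
\]
These are the operators of \cite{Jing}, transported by the Macdonald involution. We have $H_01=1$ and $H_r1=0$ for $r<0$. For a Laurent series $f=\sum f_r\zeta^r$ put $H(f)=\sum f_rH_r$. This converges in the completion for every $f$ used below.

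The substitution in $\mathcal H(\zeta_1)$ multiplies $E[Y/\zeta_2]$ by $(1-\zeta_1/\zeta_2)/(1-q\zeta_1/\zeta_2)$. Hence
\begin{equation}\label{eq:wick}
\mathcal H(\zeta_1)\cdots\mathcal H(\zeta_j)1=\prod_{i<l}\frac{1-\zeta_i/\zeta_l}{1-q\zeta_i/\zeta_l}\prod_iE[Y/\zeta_i],
\end{equation}
and $(\zeta_2-q\zeta_1)\mathcal H(\zeta_1)\mathcal H(\zeta_2)$ is antisymmetric:
\begin{equation}\label{eq:exchange}
H_rH_{s+1}-qH_{r+1}H_s=qH_{s+1}H_r-H_sH_{r+1}.
\end{equation}

\begin{prop}\label{prop:H}
The following hold.
\begin{enumerate}
\item For fixed $f$, the operators $H(\zeta^rf)$ satisfy \eqref{eq:exchange} in place of the $H_r$. In particular, $H(f)H(\zeta f)=qH(\zeta f)H(f)$.
\item Using \eqref{eq:exchange} alone, any word $H_{r_1}\cdots H_{r_j}$ can be rewritten as a linear combination of words of the same length and degree, with weakly decreasing indices in $[\min r_i,\max r_i]$.
\item For finite alphabets $U$ and $V$,
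\[
(H(f)F)[Y+V]=H\bigl(fE[V/\zeta]\bigr)\bigl(F[Y+V]\bigr),\qquad
\Pi[-UY]\,H(f)=H\bigl(f/E[U\zeta]\bigr)\,\Pi[-UY].
\]
\end{enumerate}
\end{prop}
\begin{proof}
For (1), replace $(r,s)$ by $(r+a,s+b)$ in \eqref{eq:exchange}, multiply by $f_af_b$ and sum. The special case is $r=s=0$.

For (2), induction on $s-r$ rewrites $H_rH_s$, $r<s$, in terms of products $H_{r'}H_{s'}$ with $s\ge r'\ge s'\ge r$ and $r'>r$. Each such step increases the word lexicographically within a finite set, so the process ends.

Part (3) follows from the definition, since the substitution in $\mathcal H(\zeta)$ multiplies $\Pi[UY]$ by $1/E[U\zeta]$.
\end{proof}
We refer to the rewriting in (2) as \emph{straightening}.

\section{The family $\GG^{(\bu,\bv)}$}\label{sec:family}
In this section we recall the lattice model of \cite{GWZ} and express its partition functions through the operators $H(f)$.

\subsection{Lattice model}
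A vertex with bottom, left, top and right labels $a,b,c,d\ge0$, where $a+b=c+d$, has weight
\begin{equation}\label{eq:W1}
\WW_{y;(u,v)}(a,b,c,d)=y^d\sum_{p=0}^{\min(b,c)}(uy)_{c-p}\,(v/y)_p\,(v/y)^{b-p}\qb{c+d-p}{c-p}\qb bp.
\end{equation}
Columns are numbered from right to left, and column $k$ carries $(u_k,v_k)$.
\begin{defn}
Put $\GG_{\kappa/\rho}(y)=0$ unless $\rho\subseteq\kappa$, in which case
\[
\GG_{\kappa/\rho}(y)=\prod_{k\ge1}\WW_{y;(u_k,v_k)}\bigl(h_k(\kappa),\,\kappa_{k+1}-\rho_{k+1},\,h_k(\rho),\,\kappa_k-\rho_k\bigr).
\]
In several variables, $\GG_{\kappa/\mu}(y_1,\dots,y_m)=\sum_\rho\GG_{\kappa/\rho}(y_m)\GG_{\rho/\mu}(y_1,\dots,y_{m-1})$. Finally, $\GG_\kappa=\GG_{\kappa/\varnothing}$.
\end{defn}
At $\bu=\bv=\mathbf0$ this is the branching rule for $W_{\kappa/\mu}$.

The weights are the coefficients of a noncommutative binomial formula, in the spirit of \cite{Pov}.
\begin{prop}\label{prop:plane}
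If $\sg\ee=q\ee\sg$, then
\begin{equation}\label{eq:plane}
(\ee+v\sg)^b(\ee+y\sg)^a=\sum_{c+d=a+b}\WW_{y;(u,v)}(a,b,c,d)\,\ee^c(\sg+u\ee)^d.
\end{equation}
Moreover,
\begin{equation}\label{eq:W2}
\WW_{y;(u,v)}(a,b,c,d)=\sum_{i+l=d}\qb ai\qb bl\,y^i\,(vq^{a-i})^l\,(uy)_{a-i}\,(uvq^{a-i})_{b-l}.
\end{equation}
\end{prop}
\begin{proof}
We first claim that
\begin{equation}\label{eq:binom}
(\ee+y\sg)^a=\sum_i\qb ai y^i(uy)_{a-i}\,\ee^{a-i}(\sg+u\ee)^i.
\end{equation}
Indeed, after expanding both sides by the $q$-binomial theorem, this reduces to the $q$-Vandermonde sum $\sum_s\qb rs t^s(t)_{r-s}=1$ at $t=uy$.

Replacing $(y,u)$ by $(v,1/y)$ in \eqref{eq:binom} gives
\[
(\ee+v\sg)^b=\sum_p\qb bp(v/y)^{b-p}(v/y)_p\,\ee^p(\ee+y\sg)^{b-p}.
\]
Multiply on the right by $(\ee+y\sg)^a$ and use \eqref{eq:binom} again. This yields \eqref{eq:plane}.

Alternatively, expand $(\ee+y\sg)^a$ first, use $(\ee+v\sg)^b\ee^s=\ee^s(\ee+vq^s\sg)^b$, and expand once more. The coefficients are now given by \eqref{eq:W2}. The two results agree because the $\ee^c(\sg+u\ee)^d$ form a basis of the quantum plane.
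\end{proof}
In particular $\WW(a,b,0,a+b)=y^av^b$, so in one variable
\begin{equation}\label{eq:one}
\GG_\kappa(y)=y^{\kappa_1}v_1^{\kappa_2}v_2^{\kappa_3}\cdots.
\end{equation}

\subsection{Operator formula}
\begin{thm}\label{thm:operator}
The polynomials $\GG_\kappa(y_1,\dots,y_m)$ are the specialisations of the symmetric function
\begin{equation}\label{eq:operator}
\GG_\kappa[Y]=\cdots H(\phi_2)^{h_2(\kappa)}H(\phi_1)^{h_1(\kappa)}\,1.
\end{equation}
Moreover, $\GG_\kappa[Y+y_1+\dots+y_m]=\sum_\rho\GG_{\kappa/\rho}(y_1,\dots,y_m)\,\GG_\rho[Y]$.
\end{thm}
\begin{proof}
Call the right side of \eqref{eq:operator} $\Psi_\kappa$. Put $\ee_k=H(\phi_k)$ and $\sg_k=H(\phi_k/\zeta)$. By Proposition~\ref{prop:H} and \eqref{eq:B},
\begin{gather*}
\sg_k\ee_k=q\ee_k\sg_k,\qquad H(B_k)=\ee_k+v_k\sg_k,\qquad H(B_{k-1})=\sg_k+u_k\ee_k,\\
\Psi_\kappa[Y+y]=\cdots(\ee_2+y\sg_2)^{h_2}(\ee_1+y\sg_1)^{h_1}1.
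\end{gather*}
Identity \eqref{eq:plane} now reads
\[
H(B_k)^b(\ee_k+y\sg_k)^a=\sum_{c,d}\WW_{y;(u_k,v_k)}(a,b,c,d)\,\ee_k^c\,H(B_{k-1})^d.
\]
Apply it for $k=\ell(\kappa),\dots,1$, starting from $b=0$. Since $H(B_0)=H_0$ fixes $1$, we obtain $\Psi_\kappa[Y+y]=\sum_\rho\GG_{\kappa/\rho}(y)\Psi_\rho[Y]$. Also $\Psi_\rho[0]=\delta_{\rho,\varnothing}$, because $\phi_k$ contains only positive powers of $\zeta$. Both assertions follow by iteration.
\end{proof}
Thus $W_\kappa=\cdots H_2^{h_2}H_1^{h_1}1$, and $\GG_\kappa$ equals $W_\kappa$ plus terms of higher degree. So the $\GG_\kappa$ form a topological basis. Straightening \eqref{eq:operator} gives
\begin{equation}\label{eq:d}
\GG_\kappa=\sum_{\sigma:\,\sigma_1=\kappa_1}d_{\kappa\sigma}W_\sigma,\qquad d_{\kappa\sigma}\in\mathbb C[\bu,\bv].
\end{equation}

\section{Cauchy identities}\label{sec:cauchy}
In this section we prove the refined identities, together with the formal version of \eqref{eq:cauchy}.

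\subsection{Changing the first $N$ columns}
Fix $N\ge0$ and write $\kappa_{>N}=(\kappa_{N+1},\kappa_{N+2},\dots)$. A superscript $\circ$ means that $u_k$ and $v_k$ are set to $0$ for $k\le N$. Define the invertible operator
\[
\Theta_NF=\Pi[-U_NY]\,F[Y+V_N].
\]
It equals the identity plus an operator which raises degree.

\begin{prop}\label{prop:theta}
For every partition $\nu$ and every $j\ge0$,
\begin{align}
\Theta_N\Span\{\GG^\circ_\kappa:\kappa_{>N}=\nu\}&=\Span\{\GG_\kappa:\kappa_{>N}=\nu\},\label{eq:tail}\\
\Theta_N\Span\{W_\kappa:\kappa_{N+1}=j\}&=\Span\{\GG_\kappa:\kappa_{N+1}=j\}.\label{eq:row}
\end{align}
\end{prop}
\begin{proof}
By Proposition~\ref{prop:H}(3), $\Theta_N^{-1}H(\phi_k)\Theta_N=H(\psi_k)$, where
\[
\psi_k=\phi_k\prod_{i\le N}\frac{1+u_i\zeta}{1+v_i/\zeta}=
\begin{cases}
\phi_k^\circ,&k>N,\\[2pt]
\zeta^k\prod_{i=k+1}^N(1+u_i\zeta)\Big/\prod_{i=k}^N(1+v_i/\zeta),&k\le N,
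\end{cases}
\]
expanded in powers of the parameters. For $k\le N$, no power of $\zeta$ above the $N$-th occurs in $\psi_k$.

Let $\mathcal V=\Span\{W_\rho:\ell(\rho)\le N\}$. By straightening, $H_r\mathcal V\subseteq\mathcal V$ for $r\le N$. By \eqref{eq:classical}, $\Theta_N^{-1}1=\Pi[U_NY]/\Pi[U_NV_N]$ lies in $\mathcal V$. Therefore
\[
\Theta_N^{-1}\GG_\kappa=\cdots H(\phi^\circ_{N+2})^{h_{N+2}}H(\phi^\circ_{N+1})^{h_{N+1}}F\qquad\text{for some }F\in\mathcal V.
\]
Expand $F$ in the $W_\rho$. By \eqref{eq:operator}, we get a combination of functions $\GG^\circ_\sigma$ with $\sigma_{>N}=\kappa_{>N}$. There are $\kappa_{N+1}$ operators in front of $F$, and they involve only $H_r$ with $r>N$. Straightening them shows that the same element is a combination of $W_\sigma$ with $\sigma_{N+1}=\kappa_{N+1}$.

This proves the inclusion $\supseteq$ in both statements. Equality follows by unitriangularity, since $\Theta_N^{-1}\GG_\kappa$ and $\GG_\kappa^\circ$ both have lowest term $W_\kappa$.
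\end{proof}
Let $\Theta_N^*$ act on the alphabet $X$ and $\Theta_N$ on $Y$. Expanding $(X+U_N)(Y+V_N)$ gives
\begin{equation}\label{eq:kernel}
(\Theta_N^*\otimes\Theta_N)\,\Pi[XY]=\Pi[U_NV_N]\,\Pi[XY].
\end{equation}

\begin{prop}\label{prop:formal}
We have $\sum_\kappa c_\kappa\GG^*_\kappa[X]\GG_\kappa[Y]=\Pi[XY]$, and \eqref{eq:cauchy} holds as an identity of formal series in $x,y,\bu,\bv$.
\end{prop}
\begin{proof}
Write $\Pi[XY]=\sum C_{\kappa\rho}\GG^*_\kappa[X]\GG_\rho[Y]$. By \eqref{eq:classical}, \eqref{eq:kernel} and \eqref{eq:row}, $C_{\kappa\rho}=0$ unless $\kappa_{N+1}=\rho_{N+1}$. As $N$ is arbitrary, $C$ is diagonal.

To find the diagonal, let $X$ be one variable $x$, so that $\Pi[xY]=\sum_ax^aH_1^a1/(q)_a$. Read \eqref{eq:binom} in the opposite algebra, with $\ee=H(\phi_k)$, $\sg=H(\zeta\phi_k)$, and $(y,u)$ replaced by $(u_k,v_k)$. It becomes
\[
H(\zeta B_{k-1})^a=\sum_i\qb ai u_k^i\,(u_kv_k)_{a-i}\,H(\zeta B_k)^iH(\phi_k)^{a-i}.
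\]
Start from $H_1=H(\zeta B_0)$ and iterate, writing $a=\kappa_k$ and $i=\kappa_{k+1}$. The remainder has degree tending to infinity, and we find
\[
\Pi[xY]=\sum_\kappa c_\kappa\,x^{\kappa_1}u_1^{\kappa_2}u_2^{\kappa_3}\cdots\,\GG_\kappa[Y].
\]
By \eqref{eq:one}, $C_{\kappa\kappa}=c_\kappa$.

Now let $x,y$ be finite alphabets. Replace $X$ by $X+x$ and take the coefficient of $\GG^*_\rho[X]$. This gives $\Pi[xY]c_\rho\GG_\rho[Y]=\sum_\mu c_\mu\GG^*_{\mu/\rho}(x)\GG_\mu[Y]$. Use this rule and its starred form in
\[
\sum_\kappa c_\kappa\GG^*_\kappa[X+x]\GG_\kappa[Y+y]=\Pi(x;y)\,\Pi[Xy]\,\Pi[xY]\sum_\rho c_\rho\GG^*_\rho[X]\GG_\rho[Y].
\]
The coefficient of $c_\lambda\GG^*_\lambda[X]\GG_\mu[Y]$ is \eqref{eq:cauchy}.
\end{proof}

\subsection{Prescribed rows}
\begin{thm}\label{thm:refined}
Let $N,j\ge0$, let $\nu$ be a partition, and put $Z=\Pi[XV_N+U_NY+U_NV_N]$. Then
\begin{align}
\sum_{\kappa:\,\kappa_{N+1}=j}c_\kappa\,\GG^*_\kappa[X]\,\GG_\kappa[Y]
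&=\frac1Z\sum_{\kappa:\,\kappa_{N+1}=j}b_\kappa\,W_\kappa[X+U_N]\,W_\kappa[Y+V_N],\label{eq:refined}\\
\sum_{\kappa:\,\kappa_{>N}=\nu}c_\kappa\,\GG^*_\kappa[X]\,\GG_\kappa[Y]
&=\frac1Z\sum_{\kappa:\,\kappa_{>N}=\nu}c^\circ_\kappa\,\GG^{\circ*}_\kappa[X+U_N]\,\GG^\circ_\kappa[Y+V_N].\label{eq:refinedtail}
\end{align}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:formal}, \eqref{eq:kernel} and \eqref{eq:classical},
\[
\Pi[U_NV_N]\sum_\kappa c_\kappa\GG^*_\kappa[X]\GG_\kappa[Y]=\sum_\kappa b_\kappa(\Theta_N^*W_\kappa)[X]\,(\Theta_NW_\kappa)[Y].
\]
In the alphabet $Y$, project onto $\Span\{\GG_\kappa:\kappa_{N+1}=j\}$ along the remaining $\GG_\kappa$. By \eqref{eq:row}, this retains exactly the terms with $\kappa_{N+1}=j$ on each side, and \eqref{eq:refined} follows. For \eqref{eq:refinedtail}, expand the kernel in the functions $\GG^\circ_\kappa$ instead of the $W_\kappa$, and use \eqref{eq:tail}.
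\end{proof}

The first $N+1$ rows can also be prescribed together. The result is the diagonal cross-section of a formal $q$-Whittaker process; compare \cite{GP} at $q=0$. Put $Q_{\lambda/\rho}=b_\lambda W_{\lambda/\rho}/b_\rho$.
\begin{thm}
For $j_1,\dots,j_{N+1}\ge0$, the sum of $c_\kappa\GG^*_\kappa[X]\GG_\kappa[Y]$ over all $\kappa$ with $\kappa_k=j_k$ for $k\le N+1$ equals
\[
\frac1{Z'}\sum Q_{\lambda^{N+1}}[X+U_N]\;W_{\lambda^1}[Y]\prod_{k=1}^NW_{\lambda^{k+1}/\rho^k}[v_k]\,Q_{\lambda^k/\rho^k}[-u_k].
\]
Here $Z'=\Pi[XV_N+\sum_{k\le l\le N}u_kv_l]$, and the sum is over partitions $\lambda^k,\rho^k$ with $\lambda^k_k=j_k$.
\end{thm}
\begin{proof}
Let $\vartheta_kF=\Pi[-u_kY]F[Y+v_k]$, so that $\vartheta_1\cdots\vartheta_k$ is a scalar multiple of $\Theta_k$. Let $\pi_k$ be the projection which retains the $W_\lambda$ with $\lambda_k=j_k$. By \eqref{eq:row}, $\Theta_{k-1}\pi_k\Theta_{k-1}^{-1}$ retains the $\GG_\kappa$ with $\kappa_k=j_k$. Multiplying these projections, we see that the required sum is
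\[
\pi_1\vartheta_1\pi_2\cdots\vartheta_N\pi_{N+1}\,(\vartheta_1\cdots\vartheta_N)^{-1}\Pi[XY].
\]
Directly, $(\vartheta_1\cdots\vartheta_N)^{-1}\Pi[XY]=\Pi[(X+U_N)Y]/Z'$. Expand this by \eqref{eq:classical}, and use the branching and Pieri rules in the form $\vartheta_kW_\lambda=\sum_{\rho,\sigma}W_{\lambda/\rho}[v_k]Q_{\sigma/\rho}[-u_k]W_\sigma$.
\end{proof}

\begin{ex}
Take $n=m=1$ and put $t_k=u_kv_k$. By \eqref{eq:one} and the $q$-binomial theorem,
\begin{equation}\label{eq:telescope}
\sum_{\ell(\kappa)\le N}c_\kappa\GG^*_\kappa(x)\GG_\kappa(y)
=\prod_{k=1}^N\sum_{h\ge0}\frac{(t_k)_h}{(q)_h}(t_1\cdots t_{k-1}xy)^h
=\frac{(t_1\cdots t_Nxy)_\infty}{(xy)_\infty}.
\end{equation}
This agrees with \eqref{eq:refined} at $j=0$. Indeed, for a $q$-Whittaker measure with $N+1$ variables on each side, the last row vanishes with probability $(P)_\infty$, where $P$ is the product of all the variables.
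\end{ex}

\section{Convergence}\label{sec:conv}
In this section $\bu$ and $\bv$ are sequences of complex numbers, with $t_k=u_kv_k$ and $(t_k)_\infty\ne0$.

\subsection{Arbitrary parameters}
We say that \eqref{eq:cauchy} holds \emph{summed by first row} if it holds with $\sum_\kappa$ read as
\[
\sum_{M\ge0}\ \lim_{N\to\infty}\ \sum_{\kappa:\,\kappa_1=M,\ \ell(\kappa)\le N},
\]
the sum over $M$ converging locally uniformly. The innermost sum is finite.

\begin{thm}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item Every Taylor coefficient of $B_N^*(z)B_N(w)$ tends to $0$ as $N\to\infty$.
\item For all $n,m,\lambda,\mu$, identity \eqref{eq:cauchy} holds, summed by first row, on the domain $|x_iy_j|<1$.
\item For all $n,m$ and $\lambda=\mu=\varnothing$, it holds, summed by first row, near the origin.
\end{enumerate}
\end{thm}

We need a way to cut the lattice. Fix $L\ge0$. A superscript $-$ means that the parameters with index $k>L$ are set to zero. A superscript $+$ means that $(u_k,v_k)$ is replaced by $(u_{L+k},v_{L+k})$. Let $(h;\nu)$ be the partition $\kappa$ with $(h_1,\dots,h_L)=h$ and $\kappa_{>L}=\nu$. Then $c_{(h;\nu)}=c_{(h;\varnothing)}c^+_\nu$, $\phi_{L+k}=B_L\phi^+_k$ and $\phi^-_{L+k}=B_L\zeta^k$. By Proposition~\ref{prop:H}(1), the straightening which gives \eqref{eq:d} applies unchanged to the operators $H(\zeta^rB_L)$. Hence
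\begin{equation}\label{eq:cut}
\GG_{(h;\nu)}=\sum_{\sigma:\,\sigma_1=\nu_1}d^+_{\nu\sigma}\,\GG^-_{(h;\sigma)},\qquad
\GG^-_{(h;\sigma)}=H(\zeta^{\sigma'_1}B_L)\cdots H(\zeta^{\sigma'_{\sigma_1}}B_L)\,\GG_{(h;\varnothing)}.
\end{equation}
Condition (1) holds for $(\bu,\bv)$ if and only if it holds for $(\bu^+,\bv^+)$, because $B_L^*(z)B_L(w)$ is a monomial times an invertible power series.

Define the truncated kernel
\[
K_N=\sum_{\ell(\kappa)\le N}c_\kappa\GG^*_\kappa[X]\GG_\kappa[Y]=\sum_{\tau_1=\sigma_1}K_N(\tau,\sigma)\,W_\tau[X]W_\sigma[Y].
\]
By \eqref{eq:d}, each $K_N(\tau,\sigma)$ is a polynomial in the parameters.

\begin{prop}\label{prop:K}
Condition \textup{(1)} holds if and only if $K_N(\tau,\sigma)\to b_\sigma\delta_{\tau\sigma}$ for all $\tau,\sigma$.
\end{prop}
\begin{proof}
Take $L=N$ in \eqref{eq:cut}. Proposition~\ref{prop:formal} for $(\bu^-,\bv^-)$ then says $\Pi[XY]=(1+\mathcal E_N)K_N$, where
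\[
\mathcal E_N=\sum_{\sigma\ne\varnothing}b_\sigma\prod_{i=1}^{\sigma_1}H(\zeta^{\sigma'_i}B_N^*)\otimes H(\zeta^{\sigma'_i}B_N).
\]
Truncate at any degree in $X,Y$. Then $\mathcal E_N$ is a finite matrix. Its entries are fixed polynomials, without constant term, in the Taylor coefficients of $B^*_N(z)B_N(w)$. So (1) implies $\mathcal E_N\to0$, and hence $K_N\to\Pi[XY]$.

Conversely, $d_{(1^k),(1^r)}$ is the coefficient of $\zeta^r$ in $\phi_k$. Therefore
\[
(1-q)\sum_{r,s\ge1}K_N(1^r,1^s)z^rw^s=\sum_{k\le N}(1-t_k)\phi_k^*(z)\phi_k(w)=\frac{zw}{1-zw}\bigl(1-B_N^*(z)B_N(w)\bigr).
\]
The middle sum telescopes because $(1+vz)(1+uw)-(z+u)(w+v)=(1-uv)(1-zw)$. If $K_N(1^r,1^s)\to\delta_{rs}/(1-q)$, then (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Clearly (2) implies (3). In (3), the $M$-th inner sum lies in the finite-dimensional span of the $W_\tau(x)W_\sigma(y)$ with $\tau_1=\sigma_1=M$. It therefore converges coefficientwise, and comparison of Taylor series identifies the limit. Proposition~\ref{prop:K} gives (1).

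Now assume (1), and fix $L\ge\max(\ell(\lambda),\ell(\mu))$.

\smallskip\noindent\emph{Step 1: the inner limit.}
In the first formula of \eqref{eq:cut}, replace $Y$ by $Y+y$ and take the coefficient of $\GG^-_\mu[Y]$. By the same formula, $\GG^-_\mu$ occurs in $\GG_\rho$ only for $\rho=\mu$. Thus
\[
\GG_{(h;\nu)/\mu}(y)=\sum_{\sigma:\,\sigma_1=\nu_1}d^+_{\nu\sigma}\,\GG^-_{(h;\sigma)/\mu}(y).
\]
Only $\sigma$ with $\ell(\sigma)\le m$ contribute, since $v_k=0$ forces $\rho_k\ge\kappa_{k+1}$ in a one-variable $\GG_{\kappa/\rho}$, by \eqref{eq:W2}. It follows that
\begin{equation}\label{eq:inner}
\sum_{\substack{\kappa_1=M\\ \ell(\kappa)\le L+N}}c_\kappa\GG^*_{\kappa/\lambda}(x)\GG_{\kappa/\mu}(y)
=\sum_{h,\tau,\sigma}c_{(h;\varnothing)}\,K^+_N(\tau,\sigma)\,\GG^{-*}_{(h;\tau)/\lambda}(x)\,\GG^-_{(h;\sigma)/\mu}(y).
\end{equation}
The right side runs over the finite set where $\tau_1=\sigma_1=M-|h|$, $\ell(\tau)\le n$ and $\ell(\sigma)\le m$. By Proposition~\ref{prop:K}, it tends to the finite sum
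\[
S(M)=\sum_{\kappa_1=M}c^-_\kappa\,\GG^{-*}_{\kappa/\lambda}(x)\,\GG^-_{\kappa/\mu}(y).
\]

\smallskip\noindent\emph{Step 2: a finite-dimensional space.}
For $\tau_1=\lambda_1$ and $\sigma_1=\mu_1$, consider the sequence of polynomials
\[
f_{\tau\sigma}(M)=\sum_{\kappa_1=M}b_\kappa W_{\kappa/\tau}(x)W_{\kappa/\sigma}(y),\qquad M\ge0.
\]
Each series $\sum_Mf_{\tau\sigma}(M)$ converges locally uniformly for $|x_iy_j|<1$. Indeed, $\ell(\kappa)$ is bounded, and the branching rule gives $|W_{\kappa/\tau}(x)|\le C(1+|\kappa|)^C\max|x_i|^{|\kappa|-|\tau|}$.

We claim that these sequences span a finite-dimensional space over $\mathbb C$. Nonzero terms have $\kappa_{n+1}\le\lambda_1$. Cut the two lattices between columns $n$ and $n+1$, and fix $j=\kappa_{n+1}$ and the labels on the cut, which are at most $j$. The top labels are at most $\max(\lambda_1,\mu_1)$. So the first $n$ columns, summed over $h_1+\dots+h_n=M-j$, contribute one of finitely many sequences. The other columns contribute a polynomial which is independent of $M$ and has degree at most $j$ in each variable. This proves the claim. Choose a basis $f_1,\dots,f_D$ from among the $f_{\tau\sigma}$.

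\smallskip\noindent\emph{Step 3: the outer sum.}
Regard $u_{\le L},v_{\le L}$ as indeterminates again. Apply \eqref{eq:refined} with $N=0$ and $j=M$ to the alphabets $X+x$ and $Y+y$, and take the coefficient of $\GG^{-*}_\lambda[X]\GG^-_\mu[Y]$. We get
\[
S(M)=\sum_{\tau_1=\lambda_1,\ \sigma_1=\mu_1}\bar d^{\,*}_{\tau\lambda}\,\bar d_{\sigma\mu}\,f_{\tau\sigma}(M),
\]
where $\bar d$ is the inverse of the matrix $d^-$. All terms of $\bar d_{\sigma\mu}$ have degree at least $|\sigma|-|\mu|$, so the sum converges formally. Hence $S(M)=\sum_iP_if_i(M)$, for formal series $P_i$ in the parameters which do not depend on $M$.

Since the $f_i$ are linearly independent, each $P_i$ is a finite linear combination of $(x,y)$-coefficients of the $S(M)$. So $P_i$ is a polynomial. Consequently $\sum_MS(M)$ converges locally uniformly for all values of the parameters and all $|x_iy_j|<1$. By Proposition~\ref{prop:formal} and analytic continuation, its sum is $c_\lambda$ times the right side of \eqref{eq:cauchy}, which involves only the first $L$ columns. This proves (2).
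\end{proof}

\subsection{Absolute convergence}
\begin{defn}
The pair $(\bu,\bv)$ is \emph{tame} if both sequences are bounded and, for some $\varepsilon\in(0,1]$, the products $\prod_{k\le N}(|t_k|+\varepsilon|1-t_k|)$ are bounded in $N$.
\end{defn}
Let $g_k(y;\bv)$ be the largest modulus of a product of $k$ entries of the list $y_1,\dots,y_m,v_1,\dots,v_{k-1}$, or $0$ if the list is too short. Put
\[
r_k(x,y)=g_k(x;\bu)\,g_k(y;\bv),\qquad \mathcal D=\Bigl\{(x,y):\sup_{k\ge1}r_k(x,y)<1\Bigr\},\qquad s_k=\sum_{i\le k}|1-t_i|.
\]
The next two estimates are proved in Appendix~\ref{sec:app}. In both, $R=(R_1,\dots,R_m)$ is a list of positive numbers.

\begin{prop}\label{prop:upper}
Let $\bu,\bv$ be bounded, and fix $\mu$ and $\delta>0$. Let $\widetilde R$ be $R$ with any $\ell(\mu)$ positive numbers adjoined. There is a constant $A\ge1$ such that for each $L$, with some constant $C_L$, we have for all $\kappa$ and all $|y_i|\le R_i$
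\[
|\GG_{\kappa/\mu}(y)|\le C_L\prod_{k:\,h_k>0}A\,\bigl(\omega_k^m\,g_k(\widetilde R;\bv)\bigr)^{h_k}.
\]
Here $\omega_k=(1+\delta)^2(1+A\bar s_k)$ and $\bar s_k=\max(s_k-s_L,0)$.
\end{prop}

\begin{prop}\label{prop:lower}
Suppose that $(u_iv_l)_\infty\ne0$ for all $i,l$, and fix $k$. For some $c>0$ and all large $j$,
\[
\max_{|y_i|\le R_i}|\GG_{(j^k)}(y)|\ge c\,g_k(R;\bv)^j.
\]
\end{prop}

\begin{thm}\label{thm:domain}
Let $(\bu,\bv)$ be tame. Then $\mathcal D$ is an open neighbourhood of the origin, and the following hold.
\begin{enumerate}
\item For all $\lambda,\mu$, the left side of \eqref{eq:cauchy} converges absolutely and locally uniformly on $\mathcal D$.
\item Identity \eqref{eq:cauchy} holds on $\mathcal D$ for all $n,m,\lambda,\mu$ if and only if $\sum_k|1-u_kv_k|=\infty$.
\item Suppose that $(u_iv_l)_\infty\ne0$ for all $i,l$, and let $\lambda=\mu=\varnothing$. Any open set on which the terms of the left side are pointwise bounded is contained in $\mathcal D$.
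\end{enumerate}
\end{thm}
\begin{proof}
Put $\alpha_k=|t_k|+\frac\varepsilon2|1-t_k|$, so that $\alpha_k\ge\varepsilon/2$. As $t_k$ is bounded, there is $\gamma>0$ with $\alpha_k\le(|t_k|+\varepsilon|1-t_k|)e^{-\gamma|1-t_k|}$. Hence $\alpha_1\cdots\alpha_k\le Ce^{-\gamma s_k}$.

Each product competing in $r_k$ is a nonconstant square-free monomial in $x,y$ times a coefficient. That coefficient contains both $u_i$ and $v_i$ for all but at most $n+m$ indices $i\le k$, so it is $O(\alpha_1\cdots\alpha_k)$. Therefore $\sup_kr_k$ is the maximum of the moduli of finitely many monomials, which proves the first assertion. Also, locally uniformly,
\begin{equation}\label{eq:decay}
r_k\le Ce^{-\gamma s_k}.
\end{equation}

(1) Enclose a point of $\mathcal D$ in a slightly larger polydisc, and adjoin small positive numbers to its radii as in Proposition~\ref{prop:upper}. Adjoining zeros does not change $r_k$, so by continuity we may assume $\sup r_k<1$ for the extended lists. Put $\hat r_k=\omega_k^{n+m}r_k$.

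We can arrange that $\sup\hat r_k<1$. First choose $\delta$ small, which fixes $A$, and then choose $L$ large. If $s_k$ is bounded, this makes $A\bar s_k$ uniformly small. Otherwise it makes $\hat r_k$ small for $k>L$, by \eqref{eq:decay}.

Since $|c_\kappa|\le\prod_{k:\,h_k>0}C|1-t_k|$, the series is dominated on the polydisc by a constant times
\[
\prod_{k\ge1}\Bigl(1+CA^2|1-t_k|\frac{\hat r_k}{1-\hat r_k}\Bigr).
\]
This is finite, because $\hat r_k=O(e^{-\gamma s_k/2})$ and $\sum_k(s_k-s_{k-1})e^{-\gamma s_k/2}\le2/\gamma$.

(2) By (1) and Theorem~\ref{thm:criterion}, it suffices to show that condition (1) of that theorem is equivalent to $s_k\to\infty$. Since $\frac{w+v}{1+uw}=v+\frac{(1-uv)w}{1+uw}$, we have $|B^*_N(z)B_N(w)|\le\alpha_1\cdots\alpha_N$ on a fixed small polydisc. This tends to $0$ if $s_k\to\infty$. If $s_k$ is bounded, then $\prod_{k>L}t_k$ converges to a nonzero number for large $L$. The condition then fails for $(\bu^+,\bv^+)$, and hence for $(\bu,\bv)$.

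(3) Suppose that such an open set $O$ is not contained in $\mathcal D$. Multiplying $x$ by $a>1$ multiplies each $r_k$ by at least $a$. So for some $k$ we have $r_k>1$ somewhere in $O$. After a small perturbation, we find a product of thin annuli $\Omega$ meeting $O$, on whose closure $r_k=|P|>1$ for a single monomial $P$. Put
\[
F_j=c_{(j^k)}\,\GG^*_{(j^k)}(x)\,\GG_{(j^k)}(y)/P^j,
\]
and let $\|\cdot\|$ denote supremum norms.

By Baire's theorem, the terms of the series are uniformly bounded on some ball $O'\subset O\cap\Omega$. Thus $\limsup\|F_j\|_{O'}^{1/j}<1$. Proposition~\ref{prop:upper} with $L\ge k$ and arbitrary $\delta$, together with compactness, gives $\limsup\|F_j\|_\Omega^{1/j}\le1$.

Let $T\subset\Omega$ be a torus centred at the origin. Hadamard's three circles theorem, applied along a chain of balls, gives $\beta\in(0,1)$ with $\|F\|_T\le\|F\|_{O'}^\beta\|F\|_\Omega^{1-\beta}$ for all holomorphic $F$ on $\Omega$. Hence $\|F_j\|_T\to0$. But $c_{(j^k)}\to(t_k)_\infty/(q)_\infty\ne0$. So Proposition~\ref{prop:lower} and the maximum principle bound $\|F_j\|_T$ away from zero, a contradiction.
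\end{proof}

\subsection{Degenerations}
\begin{cor}
For constant sequences, the conditions of Theorem~\ref{thm:criterion} hold if and only if $|uv|<1$. In that case \eqref{eq:constant} describes the largest open set on which \eqref{eq:cauchy} holds with absolute convergence for all $\lambda,\mu$.
\end{cor}
\begin{proof}
We have $B_N^*(0)B_N(0)=(uv)^N$, so $|uv|<1$ is necessary. If $|uv|<1$, all parts of Theorem~\ref{thm:domain} apply. The left side of \eqref{eq:constant} is $r_k$, and $r_{k+1}=|uv|r_k$ for $k\ge\max(n,m)$.
\end{proof}
For $u=1$ and $v=0$, the case of the dual families $\mathbb F_\kappa$ and $\mathbb G_\kappa$ of \cite{GWZ}, this domain contains the unit polydisc, as asserted there.

\begin{cor}
Let $q$ and all $x_i,y_j,u_k,v_k$ lie in $[0,1)$, with $\sum(1-u_kv_k)=\infty$. Then $c_\kappa\GG^*_\kappa(x)\GG_\kappa(y)/\Pi(x;y)$ is a probability measure. Under it, $\kappa_{N+1}$ has the same law as under the $q$-Whittaker measure with variables $(x,u_{\le N})$ and $(y,v_{\le N})$.
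\end{cor}
\begin{proof}
The weights are nonnegative by \eqref{eq:W2}, and the sequences are tame. Use \eqref{eq:inner} with the cut after column $N$ and with $\tau_1=\sigma_1=j$. In the limit, it shows that the mass of $\{\kappa_{N+1}=j\}$ is unchanged if $u_k,v_k$ are set to zero for $k>N$. The lattice is then finite. If all variables and parameters have modulus at most $a<1$, then \eqref{eq:W2} gives $|\GG_\kappa|\le C(1+|\kappa|)^Ca^{|\kappa|}$. So both sides of \eqref{eq:refined} converge locally uniformly on the unit polydisc, and the identity holds numerically. Summing over $j$ shows that the total mass is $1$.
\end{proof}

\begin{ex}\label{ex:fail}
Both restrictions matter inside the unit disc. For $u_k=4$, $v_k=0$, $n=1$ and $m=2$, the term $\kappa=(j,j)$ equals $(4xy_1y_2)^j/(q)_j$. It is unbounded at $x=y_1=y_2=0.9$. For $u_k=v_k=\sqrt{1-(k+1)^{-2}}$ and $n=m=1$, the series converges absolutely when $|xy|<1$. By \eqref{eq:telescope}, its sum is $(xy/2)_\infty/(xy)_\infty$ and not $1/(xy)_\infty$.
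\end{ex}

\appendix
\section{Proofs of Propositions~\ref{prop:upper} and~\ref{prop:lower}}\label{sec:app}
\subsection{The upper bound}
We use induction on $m$. For $m=0$ only $\kappa=\mu$ contributes, and $g_k(\widetilde R;\bv)>0$ for $k\le\ell(\mu)$.

Assume the bound for $m-1$ variables, with constant $A$. Let $g_k$ and $g_k'$ be the values of $g_k(\,\cdot\,;\bv)$ on the lists without and with $R_m$. Put $\bar g_0=1$ and $\bar g_k=\max(g_k,|v_k|\bar g_{k-1})$. Then $\bar g_k$ is the largest product of $k$ entries when $v_k$ is also allowed, so $g'_k=\max(g_k,R_m\bar g_{k-1})$. For a constant $A'\ge A$, set $\eta_0=1$ and
\[
\theta_k=\omega_k^{m-1}g_k,\quad
\eta_k=(1+\delta)(1+A'\bar s_k)\,\omega_k^{m-1}\bar g_k,\quad
\theta_k'=(1+\delta)^2(1+A'\bar s_k)\,\omega_k^{m-1}g'_k.
\]
Since $\bar s_k$ and $\omega_k$ are nondecreasing,
\[
\eta_k\ge(1+\delta)\theta_k,\qquad
\eta_k\ge|v_k|\eta_{k-1}+A'(\bar s_k-\bar s_{k-1})\theta_k,\qquad
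\theta'_k\ge(1+\delta)\max(\theta_k,R_m\eta_{k-1}).
\]
Consider the local sum
\[
\Sigma_k(a,b)=\sum_{c+d=a+b}|\WW_{y_m;(u_k,v_k)}(a,b,c,d)|\,A^{\mathbf 1_{c>0}}\,\theta_k^c\,\eta_{k-1}^d.
\]
The $q$-binomial coefficients and Pochhammer symbols in \eqref{eq:W2} are uniformly bounded. So if $A'$ is large enough, independently of $L$,
\[
\Sigma_k(a,b)\le CA\sum_{i=0}^a(R_m\eta_{k-1})^i\theta_k^{a-i}\sum_{l=0}^b(|v_k|\eta_{k-1})^l\theta_k^{b-l}\le A'(\theta'_k)^a\eta_k^b.
\]
When $a=0$ and $k>L$, the factor $A'$ can be dropped. Indeed, $\Sigma_k(0,0)=1$ and $\WW(0,b,c,d)=\qb bd v_k^d(t_k)_c$, where $|(t_k)_c|\le C|1-t_k|$ for $c\ge1$. Hence, for $b\ge1$ and $A'$ large,
\[
\Sigma_k(0,b)\le\eta_k^{b-1}\bigl(|v_k|\eta_{k-1}+CA(1+\delta^{-1})|1-t_k|\theta_k\bigr)\le\eta_k^b.
\]
Insert the inductive bound into $\sum_\rho\GG_{\kappa/\rho}(y_m)\GG_{\rho/\mu}(y_1,\dots,y_{m-1})$. Sum over the right label of column $1$, then over that of column $2$, and so on. Each step produces one $\Sigma_k$. The result is at most $C_L(A')^L\prod_{k:\,h_k>0}A'(\theta'_k)^{h_k}$, which is the assertion with constant $A'$.\qed

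\subsection{The lower bound}
Write $\CT$ for the constant term. In $p$ variables, let $\langle F,G\rangle$ be the multiple of $\CT\bigl[F(w)G(1/w)\prod_{i\ne l}(w_i/w_l)_\infty\bigr]$ with $\langle1,1\rangle=1$. We use the following facts \cite[Ch.~VI, \S\S4 and 9]{Mac}, which extend analytically to $|q|<1$:
\[
\langle W_\sigma,W_\tau\rangle=\delta_{\sigma\tau}\prod_{i<p}(q)_{\sigma_i-\sigma_{i+1}},\qquad
(w_1\cdots w_p)^jW_\sigma(1/w)=W_{(j-\sigma_p,\dots,j-\sigma_1)}(w).
\]
Negative parts are allowed here, by the rule $W_{\sigma+(1^p)}=w_1\cdots w_pW_\sigma$. We draw three consequences.

First, the branching rule gives $|W_\sigma(w)|\le C(2\max|w_i|)^{|\sigma|}$. So if $F=\sum F_\sigma W_\sigma(w)$ is holomorphic for $|w_i|\le\epsilon$, then integration over a torus gives
\begin{equation}\label{eq:coef}
|F_\sigma|\le C(2/\epsilon)^{|\sigma|}\max_{|w_i|\le\epsilon}|F|.
\end{equation}
Second, let $Z$ be a finite list of numbers. Applying \eqref{eq:coef} to the entire function $\Pi[-wZ]$ shows that $W_\sigma[-Z]$, for $\ell(\sigma)\le p$, decays faster than any exponential in $|\sigma|$.

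Third, let $z=(z_1,\dots,z_p)$, and pair $\Pi[wz^{-1}]\,\Pi[-wZ]$ with $(w_1\cdots w_p)^j$. Expanding either the whole product or only its second factor by \eqref{eq:classical} gives
\begin{equation}\label{eq:rect}
(z_1\cdots z_p)^j\,W_{(j^p)}[z^{-1}-Z]=\sum_{\sigma_1\le j}\frac{(q)_j}{(q)_{j-\sigma_1}}\,b_\sigma W_\sigma(z)W_\sigma[-Z].
\end{equation}
By dominated convergence, the right side tends to $\Pi[-zZ]$ as $j\to\infty$.

We now prove Proposition~\ref{prop:lower}. We may assume that $g_k(R;\bv)=R_1\cdots R_a|v_I|\ne0$, where $a\ge1$, $I\subseteq\{1,\dots,k-1\}$ has $k-a$ elements, and $v_I=\prod_{l\in I}v_l$. The complement $J$ of $I$ has $p=a-1$ elements. Set $y_i=0$ for $i>a$. If $p=0$, we are done by \eqref{eq:one}.

Otherwise put $w_i=1/y_i$ for $i\le a$, and suppose for the moment that $v_J\ne0$. Write $V_I^{-1}=\sum_{l\in I}v_l^{-1}$ and $Z'=V_I^{-1}+V_J^{-1}-U_k$. Then
\[
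\phi_k(\zeta)E[y/\zeta]=y_1\cdots y_a\,v_Iv_J\,\zeta^{-p}\,E[\zeta(w+Z')].
\]
Express $\GG_{(j^k)}=H(\phi_k)^j1$ as a constant term by \eqref{eq:wick}. The substitution $\zeta_i\mapsto1/\zeta_{j+1-i}$ preserves the product over $i<l$, and turns this into the constant term for $H_p^j1=W_{(j^p)}$. Thus
\[
F_j(w):=\frac{\GG_{(j^k)}(y)}{(y_1\cdots y_a\,v_I)^j}=v_J^j\,W_{(j^p)}[w+Z']=\sum_{\sigma\subseteq(j^p)}F_{j,\sigma}W_\sigma(w),
\qquad F_{j,\sigma}=v_J^jW_{(j^p)/\sigma}[Z'].
\]
By the branching rule,
\[
\sum_\sigma F_{j,\sigma}\,W_\sigma[-V_I^{-1}]=v_J^j\,W_{(j^p)}[V_J^{-1}-U_k].
\]
This equals the right side of \eqref{eq:rect} with $z=(v_l)_{l\in J}$ and $Z=U_k$. The resulting identity is polynomial in $(v_l)_{l\in J}$, so it also holds when $v_J=0$.

As $j\to\infty$, its right side tends to $\prod_{i\le k,\,l\in J}(u_iv_l)_\infty\ne0$. For the left side, set $w_a=0$ and use \eqref{eq:coef} with $\epsilon=\min1/R_i$, together with the decay of $W_\sigma[-V_I^{-1}]$. This bounds it by $C\max_{|w_i|\le1/R_i}|F_j|$, with $C$ independent of $j$. The maximum is attained on the torus $|w_i|=1/R_i$, where $|F_j|=|\GG_{(j^k)}(y)|/g_k(R;\bv)^j$.\qed

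\end{document}
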